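# Polylogarithmic bounds for product sets in shifted perfect powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ne0$, and let $A\subseteq\{1,\dots,N\}$ be such that $ab+n$ is a perfect power for all distinct $a,b\in A$. Croot and Yip proved that $|A|\ll\exp(C(\log\log|n|)^2)+\log N$. We prove that
$$|A|\ll_\varepsilon(\log 2|n|)^{3/2+\varepsilon}+(\log N)^{\varepsilon}.$$
The first term is smaller than the bound Croot and Yip obtained assuming both the Uniformity Conjecture and the Lander–Parkin–Selfridge conjecture. The second is new even for $n=1$, where the best previous bound was Stewart's $(\log N)^{2/3+o(1)}$.

## 1. Introduction

Throughout, $n$ is a nonzero integer, and a $k$-th power means the $k$-th power of a positive integer. For $2\le d\le\infty$, a set $A$ of positive integers has *property $D_{\le d}(n)$* if, for all distinct $a,b\in A$, the number $ab+n$ is a $k$-th power for some $2\le k\le d$. Let $M_{\le d}(n)$ be the supremum of the sizes of such sets. Let $\widetilde f(x)$ be the largest size of a set $A\subseteq[1,x]$ with property $D_{\le\infty}(n)$ for some $1\le|n|\le x$.

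### Previous results

Suppose that $A\subseteq[1,N]$ has property $D_{\le\infty}(n)$. For $n=1$, Gyarmati, Sárközy and Stewart [GSS] showed that $|A|\ll(\log N)^2/\log\log N$. After improvements in [BG, DEGS, Lu, GS], Stewart [St] obtained
$$|A|\ll(\log N)^{2/3}(\log\log N)^{1/3}.\tag{1.1}$$
For $1\le n\le N$, Bérczes, Dujella, Hajdu and Luca [BDHL] proved $|A|\le N^{2/3+o(1)}$. Croot and Yip [CY, Theorems 2.1 and 2.2] proved, for general $n$,
$$|A|\ll\exp\big(C(\log\log|n|)^2\big)+\log N,\qquad M_{\le d}(n)\ll\Big(\frac d{\log d}\Big)^2+e^{Cd}\log|n|.\tag{1.2}$$
In particular, $\widetilde f(x)\ll\exp(C(\log\log x)^2)$. They obtained $\widetilde f(x)\ll(\log x)^4$ under the Lander–Parkin–Selfridge conjecture, and $\widetilde f(x)\ll(\log x/\log\log x)^2$ under that conjecture together with the Uniformity Conjecture. To my knowledge, these are the best previous bounds.

### New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. If $\varepsilon>0$, $N\ge100$, and $A\subseteq[1,N]$ has property $D_{\le\infty}(n)$, then*
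$$|A|\ll_\varepsilon(\log2|n|)^{3/2+\varepsilon}+\exp\big(C(\log\log N)^{2/3}(\log\log\log N)^{1/3}\big).$$

The last term is $(\log N)^{o(1)}$. Thus Theorem 1 improves (1.1) and both terms of the first bound in (1.2). It follows from the next two theorems, taking $X=3|n|^3$.

**Theorem 2.** *Let $\varepsilon>0$, $X\ge3$, $|n|\le X$ and $2\le d\le\infty$. If $A\subseteq[1,X]$ has property $D_{\le d}(n)$, then*
$$|A|\ll_\varepsilon\min\{d^{4/3},(\log X)^{1/2}\}\,(\log X)^{1+\varepsilon}.$$

**Theorem 3.** *If $N\ge100$ and $A\subseteq(|n|^3,N]$ has property $D_{\le\infty}(n)$, then*
$$|A|\le\exp\big(C(\log\log N)^{2/3}(\log\log\log N)^{1/3}\big).$$

**Corollary 4.** *Let $\varepsilon>0$.*

1. *Unconditionally, $\widetilde f(x)\ll_\varepsilon(\log x)^{3/2+\varepsilon}$ for $x\ge2$.*
2. *For finite $d$,*
$$M_{\le d}(n)\ll_\varepsilon(d/\log d)^2+\min\{d^{4/3},(\log2|n|)^{1/2}\}(\log2|n|)^{1+\varepsilon}.$$
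3. *The abc conjecture implies $M_{\le\infty}(n)\ll_\varepsilon(\log2|n|)^{3/2+\varepsilon}$.*

*Proof.* Part 1 is the case $d=\infty$ of Theorem 2. For part 2, combine Theorem 2 with [CY, Proposition 4.6], which says that a set with property $D_{\le d}(n)$ has $O((d/\log d)^2)$ elements in $[2|n|^{17},\infty)$. For part 3, use [CY, Theorem 2.17], which says that abc implies $M_{\le\infty}(n)\ll\widetilde f(2|n|^{17})$. ∎

Part 2 removes the exponential dependence on $d$ in (1.2). For fixed $d$, (1.2) remains better by the factor $(\log|n|)^\varepsilon$. Even for squares alone, the best known general bound has order $\log|n|$ [D2].

### Methods

We colour the pair $\{a,b\}$ by the exponent of $ab+n$ and use extremal graph theory, as in [GSS, BG, CY]. We also follow [CY] in combining character sums with the counting argument behind Gallagher's larger sieve.

Theorem 2 has three further ingredients.

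- We apply the determinant method of Bombieri–Pila [BP], Heath-Brown [HB] and Salberger [Sa] at the primes where $k$-th roots are unique. This shows that $A$ is well distributed modulo most primes.
- Good distribution modulo a prime $q\equiv1\pmod k$ confines the edges of colour $k$ to a sparse graph. They must then be locally dense, which the determinant method forbids.
- An argument with roots of unity limits the number of large exponents that can occur often at one element.

Theorem 3 uses Loxton's bound for simultaneous linear forms in logarithms, as Stewart's proof does. The new point is that $A\times A$ contains large square grids on which the numbers $ab+n$ are multiplicatively independent.

Implied constants are absolute unless indicated otherwise. We write $y^+=\max(y,0)$ and $y^-=(-y)^+$. The logarithmic height of a nonzero rational $y$ is
$$h(y)=\sum_v(\log|y|_v)^+=\sum_v(\log|y|_v)^-,$$
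where $v$ runs over the places of $\mathbb Q$.

## 2. Tools

**Lemma 2.1** (Kővári–Sós–Turán). *Suppose that, in a bipartite graph with parts $U,V$, any $j$ distinct vertices of $U$ have at most $t$ common neighbours. Then the number of edges is at most*
$$(j-1)|V|+t^{1/j}|U||V|^{1-1/j}.$$

*Proof.* We have $\sum_{b\in V}\binom{\deg b}{j}\le t\binom{|U|}{j}$, so $\sum_b((\deg b-j+1)^+)^j\le t|U|^j$. Apply Hölder's inequality. ∎

A *rectangle* is a set $\{a,a'\}\times\{b,b'\}$ with $a\ne a'$ and $b\ne b'$. By Lemma 2.1, a subset of $A\times A$ containing no rectangle has at most $2|A|^{3/2}$ elements.

**Lemma 2.2** (Vinogradov). *Let $q\nmid n$ be prime, and let $F,G:\mathbb F_q^*\to[0,\infty)$. For every nontrivial multiplicative character $\chi$,*
$$\Big|\sum_{\alpha,\beta}F(\alpha)G(\beta)\chi(\alpha\beta+n)\Big|\le\sqrt q\,\|F\|_2\|G\|_2.\tag{2.1}$$
*If $k\mid q-1$, then*
$$\sum_{\alpha\beta+n\in\{x^k:\,x\in\mathbb F_q\}}F(\alpha)G(\beta)\le\frac{\|F\|_1\|G\|_1}{k}+2\sqrt q\,\|F\|_2\|G\|_2.\tag{2.2}$$

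*Proof.* Write $\chi(\alpha\beta+n)=\chi(\beta)\chi(\alpha+n/\beta)$. Gauss sums have modulus $\sqrt q$, so additive convolution with $\chi$ has operator norm $\sqrt q$. This gives (2.1). For (2.2), average over the characters with $\chi^k=1$. The pairs with $\alpha\beta+n=0$ form a matching, and so contribute at most $\|F\|_2\|G\|_2$. ∎

We need primes in progressions for an arbitrary, possibly sparse, set of prime moduli. Let $N(\sigma,T,\chi)$ count the zeros $\beta+i\gamma$ of $L(\cdot,\chi)$ with $\beta\ge\sigma$ and $|\gamma|\le T$. For $1/2\le\sigma\le1$, put $\kappa=3(1-\sigma)/(2-\sigma)$. Montgomery's density theorems [Mo, Theorems 12.1 and 12.2] give, for $T\ge2$,
$$\sum_{\chi\bmod k}N(\sigma,T,\chi)\ll(kT)^\kappa(\log kT)^{14},\qquad
\sum_{k\le K}\ \sum_{\substack{\chi\bmod k\\ \text{primitive}}}N(\sigma,T,\chi)\ll(K^2T)^\kappa(\log KT)^{14}.\tag{2.3}$$

**Lemma 2.3.** *Let $0<\eta<1$, and let $K$ be large in terms of $\eta$. Let $\mathcal K$ be a set of $J\ge K^\eta$ primes in $[K,2K)$, and let $Q\ge K^{3+\eta}/J$. Then there are $\gg JQ/(K\log Q)$ pairs $(k,q)$ with $k\in\mathcal K$, $q\in[Q,2Q]$ prime, and $q\equiv1\pmod k$.*

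*Proof.* Fix a nonzero smooth function $0\le w\le1$ supported in $[1,2]$, with Mellin transform $\widetilde w$. A nonprincipal character $\chi$ modulo $k\in\mathcal K$ is primitive, and the explicit formula gives
$$\sum_j\Lambda(j)\chi(j)w(j/Q)=-\sum_\rho\widetilde w(\rho)Q^\rho+O(\log k).$$
Here $\rho=\beta+i\gamma$ runs over the nontrivial zeros, and $\widetilde w(\rho)\ll(1+|\gamma|)^{-3}$.

By (2.3), the sum of $N(\sigma,T,\chi)$ over all these characters is $\ll T^2(\log K)^{14}\min(JK^\kappa,K^{2\kappa})$. Put $Q_0=K^{3+\eta}/J$, so that $Q^{\beta-1}\le Q_0^{\beta-1}$. Reflect the zeros with $\beta<1/2$, split $\gamma$ dyadically, and split $\beta$ into intervals of length $1/\log K$. This gives
$$\frac1J\sum_{k,\chi,\rho}|\widetilde w(\rho)|Q^{\beta-1}\ll(\log K)^{15}\max_{1/2\le\sigma\le1}Q_0^{\sigma-1}\min(K^\kappa,K^{2\kappa}/J).$$
If $1-\sigma\le\eta/12$, then $K^{2\kappa}/J\le K^{-\eta/2}$. Otherwise we use
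$$\min(K^\kappa,K^{2\kappa}/J)\le K^\kappa(K^\kappa/J)^{1-\sigma}=(K^3/J)^{1-\sigma}.$$
So the maximum is at most $K^{-\eta^2/12}$. Orthogonality and the prime number theorem now give
$$\sum_{k\in\mathcal K}\ \sum_{j\equiv1\ (k)}\Lambda(j)w(j/Q)\gg JQ/K.$$
Each $j$ is counted for at most $\log2Q$ values of $k$. Hence proper prime powers contribute $O(\sqrt Q\log Q)$, which is negligible because $Q\ge K^{2+\eta}$. ∎

We also use the Brun–Titchmarsh bound $\pi(y;u,1)\ll y/(\varphi(u)\log y)$ for $u\le y^{4/5}$, and the trivial bound $\pi(y;u,1)\le y/u$ for larger $u$.

## 3. A determinant estimate

In Sections 3–5 we put $L=\log X$ and assume $|n|\le X$. Let $k$ be an odd prime. Call a prime $p$ *$k$-regular* if $p\ne k$ and $p\not\equiv1\pmod k$. For such $p$, the map $x\mapsto x^k$ is injective on $\mathbb F_p$ and on $\mathbb Q_p$.

**Lemma 3.1.** *Let $a_1,\dots,a_s\in[1,X]$ be distinct integers. Let $B\subseteq[1,X]$ be a set of $r\ge1$ integers such that $a_ib+n=x_i(b)^k$, with $x_i(b)$ a positive integer, for all $i$ and all $b\in B$.*

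*(a) Let $c_p$ be the number of two-element subsets $\{b,b'\}\subseteq B$ with $b\equiv b'\pmod p$ and $p\nmid\prod_ix_i(b)$. Then*
$$\sum_{p\ k\text{-regular}}c_p\log p\le rL(r/k^s+5s).$$

*(b) There is an absolute constant $C_1\ge3$ such that, if $k\ge C_1$ and $k^s\ge C_1L$, then $r\le C_1sL$.*

*Proof.* Put $R=k^s$ and
$$\mathcal O=\mathbb Q[T,Y_1,\dots,Y_s]/(Y_i^k-a_iT-n:1\le i\le s).$$
This is a free $\mathbb Q[T]$-module with basis $Y^{\mathbf e}$, $0\le e_i<k$. The polynomials $a_iT+n$ have distinct roots, so they are independent in $\mathbb C(T)^*/\mathbb C(T)^{*k}$. By Kummer theory, $\mathcal O$ is a domain.

Regard an element of $\mathcal O$ as a polynomial in $T$ with coefficients in $\mathbb Q^R$. This defines its degree and its leading vector. Evaluation at the points $(b,x_1(b),\dots,x_s(b))$ is a ring homomorphism $\mathcal O\to\mathbb Q^B$, and it is surjective by interpolation in $T$. Let $I$ be its kernel.

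*Elements of degree at most $r/R+s$ already map onto $\mathbb Q^B$.* By counting dimensions, $I$ contains a nonzero element $F$ of degree at most $r/R$. The $R$ elements $FY^{\mathbf e}\in I$ have degree at most $r/R+s$. They are independent over $\mathbb Q[T]$, since $\mathcal O$ is a domain.

Among all independent $R$-tuples in $I$ with this degree bound, choose one with the least sum of degrees. Its leading vectors are linearly independent. Otherwise we could lower the degree of a member of largest degree in the relation, by subtracting $\mathbb Q[T]$-multiples of the others. So the leading vectors span $\mathbb Q^R$. Any element of degree greater than $r/R+s$ can therefore be lowered in degree modulo $I$, which proves the claim.

Consequently there are $r$ functions of the form
$$b\mapsto b^j\prod_ix_i(b)^{e_i},\qquad 0\le j\le r/R+s,\quad 0\le e_i<k,$$
whose matrix of values, with rows indexed by $B$, has determinant $\Delta\ne0$. The entries are integers, and $x_i(b)^{e_i}\le X^3$. Since $r!\le X^r$,
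$$\log|\Delta|\le rL(r/R+5s).\tag{3.1}$$

Let $p$ be $k$-regular. Suppose that $b,b_0\in B$ satisfy $b\equiv b_0\pmod p$ and $p\nmid\prod_ix_i(b_0)$. By uniqueness of $k$-th roots in $\mathbb Q_p$,
$$x_i(b)=x_i(b_0)\sum_{j\ge0}\binom{1/k}{j}\Big(\frac{a_i(b-b_0)}{a_ib_0+n}\Big)^j,$$
and the binomial coefficients lie in $\mathbb Z_p$. So the rows in this residue class have the form $\sum_j(b-b_0)^j\mathbf c_j$, with fixed vectors $\mathbf c_j\in\mathbb Z_p^r$.

Expand $\Delta$ multilinearly. A nonzero term uses distinct indices $j$ within each such class. A class of size $\nu$ therefore contributes a factor $p^{\binom\nu2}$. Hence $p^{c_p}\mid\Delta$, and (a) follows from (3.1).

For (b), let $p\le r/2$ be $k$-regular. By uniqueness of roots in $\mathbb F_p$, the matrix has at most $p$ distinct rows modulo $p$. Hence $p^{r-p}\mid\Delta$. If $k$ and $r$ exceed a suitable absolute constant, the prime number theorem and Brun–Titchmarsh show that the sum of $\log p$ over these primes is at least $r/4$. Thus
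$$r^2/8\le rL(r/R+5s).$$
For $R\ge16L$ this gives $r\le80sL$. ∎

## 4. Large exponents at one element

The next lemma says roughly that, at a given element, only about $L/K$ exponents of size $K$ can matter.

**Lemma 4.1.** *Let $L$ be large. Every set $A_1\subseteq[1,X]$ of at least two integers has a subset $A$, with $|A|\gg|A_1|/(\log L)^7$, that has the following property.*

*Let $a\in A$, $L^{1/2}\le K\le3L$ and $D>0$. For the primes $k\in[K,2K)$, let $B_k\subseteq A$ be disjoint sets such that $|B_k|\le D$ and $ab+n$ is a $k$-th power for all $b\in B_k$. Then*
$$\sum_k|B_k|\le\frac{|A|}{(\log L)^6}+O\Big(L+\frac{DL}K\Big).$$

*Proof.* **Choice of $A$.** Put $\lambda_v(a)=-\log|a^2/n|_v$. With at most one exception, $h(a^2/n)\in[\log2,2L]$ for $a\in A_1$. So there are $H\in[\log2,2L]$ and $A_2\subseteq A_1$, with $|A_2|\gg|A_1|/\log L$, such that
$$H\le\sum_v\lambda_v(a)^+=\sum_v\lambda_v(a)^-\le1.1H\qquad(a\in A_2).$$
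For $a,b\in A_2$ put
$$\mu_v(a,b)=\big(\lambda_v(a)^+-\lambda_v(b)^-\big)^+.$$
Call the ordered pair $(a,b)$ *bad* if $\sum_v\mu_v(a,b)<H/10$.

If $(a,b)$ and $(a,b')$ are bad, then $(b,b')$ is not. To see this, let $V=\{v:\lambda_v(b)<0\}$. Badness of $(a,b)$ gives $\sum_{v\in V}\lambda_v(a)^+>0.9H$. Badness of $(a,b')$ then gives $\sum_{v\in V}\lambda_v(b')^->0.8H$. So $\sum_{v\notin V}\lambda_v(b')^-<0.3H$, and hence $\sum_v\mu_v(b,b')>0.7H$.

If some set $\{b:(a,b)\text{ is bad}\}$ has more than $|A_2|/(\log L)^6$ elements, take it as $A$. Otherwise take $A=A_2$. In both cases, for each $a\in A$, at most $|A|/(\log L)^6$ elements $b\in A$ make $(a,b)$ bad.

**Finding a prime.** Fix $a$, and delete these elements from the sets $B_k$. Write $\mu_v(b)=\mu_v(a,b)$. Then $\mu_v(b)\le\lambda_v(a)^+$, and
$$|ab/n|_v\le e^{-\mu_v(b)/2}\quad\text{whenever }\mu_v(b)>0.\tag{4.1}$$
For distinct $b,b'\in B_k$ there is a positive rational $y=y(b,b')\ne1$ with
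$$y^k=\frac{1+ab/n}{1+ab'/n}.$$
Since $h(ab/n)$ and $h(ab'/n)$ are at most $1.1H$,
$$\log2\le h(y)\le5H/k\le10L/K.\tag{4.2}$$
In particular, $H\gg k$.

Let $\Sigma_k$ be the set of primes $p\equiv1\pmod k$, and put $\mu_v=\min(\mu_v(b),\mu_v(b'))$. If $p\notin\Sigma_k$ and $\mu_p>0$, then $y^k\equiv1\pmod p$, and so $y\equiv1\pmod p$. As $k$ is odd,
$$|k|_p|y-1|_p=|y^k-1|_p\le e^{-\mu_p/2}.$$
If $\mu_\infty\ge2$, then $|y-1|\le|y^k-1|\le4e^{-\mu_\infty/2}$. Since $h(y-1)\le h(y)$, we obtain
$$\sum_{v\notin\Sigma_k}\min(\mu_v(b),\mu_v(b'))\le2h(y)+2\log k+O(1)=o(H)\qquad(L\to\infty).$$

For nonnegative numbers $u_i$ we have $\sum_iu_i\le\max_iu_i+\sum_{i<j}\min(u_i,u_j)$. So any $30$ distinct elements $b_i\in B_k$ satisfy
$$\sum_i\sum_{v\notin\Sigma_k}\mu_v(b_i)\le1.1H+o(H).$$
Thus at most $29$ elements of $B_k$ have $\sum_{v\notin\Sigma_k}\mu_v(b)\ge H/20$. Delete them, which removes $O(K)=O(L)$ elements in all.

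Every remaining $b\in B_k$ satisfies
$$\sum_{p\in\Sigma_k,\ \mu_p(b)>0}\lambda_p(a)^+\ge H/20.$$
We may assume that some element remains. Average over $p$ with the weights $\lambda_p(a)^+$, whose sum is at most $1.1H$. We find one prime $p$ such that at least $1/22$ of the remaining pairs $(k,b)$ satisfy $k\mid p-1$ and $\mu_p(b)>0$. Keep only these pairs. Now at most $\log p$ of the sets $B_k$ are nonempty, and $\log p\le\lambda_p(a)\le2L$.

**Counting.** If $\log p\le100L/K$, then $\sum_k|B_k|\le100DL/K$, as required.

Otherwise put $j=\lfloor K\log p/(30L)\rfloor\ge K\log p/(60L)$. For a nonempty $B_k$, fix $b_0\in B_k$ and let $\mathcal Y=\{y(b,b_0):b\in B_k\}$, where $y(b_0,b_0)=1$. This is a set of $|B_k|$ positive numbers, so there are at least $j(|B_k|-1)+1$ distinct products of $j$ of its elements, with repetition allowed.

By (4.1), these products are $k$-th roots of unity modulo $p$. By (4.2), they have height at most $\frac13\log p$, so they are distinct modulo $p$. Therefore
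$$|B_k|\le1+k/j\le1+120L/\log p.$$
Summing over the at most $\log p$ nonempty sets gives $O(L)$. ∎

## 5. Proof of Theorem 2

Fix $0<\varepsilon<10^{-3}$. Let $k_0\ge C_1$ be large in terms of $\varepsilon$. We may assume that $L$ is large in terms of $\varepsilon$ and $k_0$, and $o(1)$ refers to $L\to\infty$. We write $U\lesssim V$ for $U\le(\log L)^{O_\varepsilon(1)}V$. Put
$$M=L\min(d^{4/3},L^{1/2}).$$
It suffices to derive a contradiction from a set $A_0\subseteq[1,X]$ with property $D_{\le d}(n)$ and $|A_0|=\lceil ML^{100\varepsilon}\rceil$.

The *colour* of a pair $a\ne b$ is the least prime $k$ for which $ab+n$ is a $k$-th power. All colours are at most $\min(d,3L)$. Pairs are ordered throughout.

### Step 1. Passing to a regular subset

A *type* is a pair $(K_*,R_*)$ of numbers of the form $L^{i\varepsilon}$, with $i$ an integer and $0\le i\le2/\varepsilon$. A nonempty set $B\subseteq A_0$ is a *block* of this type if there are a prime $k'\ge\max(k_0,K_*)$ and distinct $a_1,\dots,a_{s'}\in A_0$ such that
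$$2\le s'\le\log L,\qquad (k')^{s'}\ge R_*,$$
and $a_ib+n$ is a $k'$-th power for all $i$ and all $b\in B$.

For each type separately, start with $A_0$ and repeatedly remove a largest block contained in what remains. Label the elements of a removed block $B$ by the power of two $r$ with $r\le|B|<2r$. Give the label $0$ to the elements that are never removed.

There are $O_\varepsilon(1)$ types, and $O(\log L)$ labels for each. So there is $A_1\subseteq A_0$, with $|A_0|\lesssim|A_1|$, on which the label for each type is constant. Apply Lemma 4.1 to $A_1$ to obtain $A$, and put $m=|A|$. Then
$$|A_0|\lesssim m,\qquad m\ge ML^{99\varepsilon}.\tag{5.1}$$
For each type, with $r$ the corresponding label of $A$, the greedy construction gives two properties.

- **(B1)** Every block contained in $A$ has fewer than $2r$ elements. In particular, there is none if $r=0$.
- **(B2)** If $r\ge1$, then $A$ is covered by $\lesssim m/r$ disjoint blocks, each of size less than $2r$.

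From now on we work in $A$, and $\deg_k$ denotes degree in colour $k$.

### Step 2. Choosing a range of colours

Consider the primes $q\in[mL,2mL]$ with $q\nmid n$ that are $1$ modulo every prime $k\le k_0$. The sum of their logarithms is $\gg_{k_0}mL$. On the other hand,
$$\sum_q\#\{(a,b)\in A^2:a\ne b,\ q\mid a-b\}\log q\le m^2L.$$
So for one such $q$ there are $O_{k_0}(m)$ congruent pairs in $A^2$. Let $F(\alpha)$ count the elements of $A$ in the class $\alpha\in\mathbb F_q^*$. Then $\|F\|_1=(1+o(1))m$ and $\sqrt q\,\|F\|_2^2=o(m^2)$.

On $\mathbb F_q^*$, the indicator function of the residues that are not $k$-th powers for any prime $k\le k_0$ is
$$\prod_{k\le k_0\text{ prime}}\Big(1-\frac1k\sum_{\chi^k=1}\chi\Big).$$
The coefficient of the trivial character is $\prod(1-1/k)\gg1/\log k_0$. By (2.1), there are therefore $\gg m^2/\log k_0$ pairs of colour greater than $k_0$. (Compare [CY, Proposition 5.2].)

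Since $\sum_{i\ge0}(\log(2^ik_0))^{-3}\ll(\log k_0)^{-2}$, there is $K$ with $k_0\le K\le\min(d,3L)$ such that at least $m^2/(\log K)^3$ pairs have colour in $[K,2K)$. We distinguish three cases:
$$\text{I: }K^2<C_1L,\qquad\text{II: }C_1L\le K^2\le L^{3/2},\qquad\text{III: }K^2>L^{3/2}.$$
In Cases II and III we have $M=L^{3/2}$.

In Case I put $U_k=A$. In Cases II and III put
$$D=\frac{mK}{L(\log L)^6},\qquad U_k=\{a\in A:\deg_k(a)\ge D\}.$$
Let $E_k$ be the set of pairs of colour $k$ in $U_k\times A$. By Lemma 4.1, restricting to these pairs loses only $O(m^2/(\log L)^6)$ pairs of colour in $[K,2K)$.

Discard the colours with $|E_k|<m^2/(4K\log^3K)$, and split the rest dyadically according to $|E_k|$. We obtain a set $\mathcal K$ of $J\le K$ primes in $[K,2K)$ and a number $\delta$ such that
$$\delta m^2\le|E_k|<2\delta m^2\quad(k\in\mathcal K),\qquad(\log K)^{-5}\le J\delta\le1.\tag{5.2}$$
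In particular, $\delta m\ge L^{98\varepsilon}$.

### Step 3. First consequences of the determinant estimate

Let $S$ be the least integer $\ge2$ with $K^S\ge C_1L$. Then $S\le\log L$ and $K^S\le L^3$. Put $t=C_1L\log L$. By Lemma 3.1(b),
$$\text{any $S$ distinct elements have at most $t$ common neighbours in colour }k\in\mathcal K.\tag{5.3}$$

In Case III we have $S=2$, and Lemma 2.1 gives $|E_k|\le m+|U_k|\sqrt{tm}$. Since $|E_k|\ge\max(2m,D|U_k|)$, it follows that $D\le2\sqrt{tm}$. Hence $m\lesssim L^3/K^2\le L^{3/2}$, contrary to (5.1). Only Cases I and II remain.

Apply Lemma 2.1 and (5.3) to the elements with $\deg_k>K^{-\varepsilon}m$. Since $(t/m)^{1/S}\le K^{-2\varepsilon}\le\frac12K^{-\varepsilon}$, we get
$$\#\{a:\deg_k(a)>K^{-\varepsilon}m\}\le2SK^\varepsilon=o(\delta m)\qquad(k\in\mathcal K).\tag{5.4}$$
It follows that $\delta\le2K^{-\varepsilon}$, and so $J\ge K^{\varepsilon/2}$.

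### Step 4. Parameters

In Case I, let $s$ be the least integer $\ge2$ with $K^s\ge L^{1/2}K^{1/3}$, and put $P_0=\max(L,L^2K^{2-2s})$. We claim that
$$LK\ll M,\qquad P_0\le M,\qquad K^s\sqrt{P_0}\ll M.\tag{5.5}$$
We have $M\ge L\min(K^{4/3},L^{1/2})$, which gives the first bound. For the second, $P_0\le LK^{4/3}$ always holds, and $P_0\le L^{5/4}$ if $K\ge L^{3/8}$.

For the third, note that $K^s\sqrt{P_0}=\max(K^sL^{1/2},LK)$. If $s=2$, this is $\ll LK$. If $s\ge3$, minimality gives $K^{s-1}<L^{1/2}K^{1/3}$. Then $K^sL^{1/2}\le LK^{4/3}$ and $K^{4/3}\le L^{1/2}$, which proves the claim.

In Case II, put $s=2$ and $P_0=K^2$, so that again $P_0\le M$.

In both cases set
$$P=L^{10\varepsilon}P_0,\qquad Q=PK/J.$$
Then $Q\ge P\ge\max(L^{1+10\varepsilon},K^{2+\varepsilon})$ and $\log Q\ll\log L$. Also $K^s\le L^2$ and $s\le\log L$.

Fix a type with
$$KL^{-\varepsilon}\le K_*\le K,\qquad K^sL^{-\varepsilon}\le R_*\le K^s,$$
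and let $r$ be its label. By (B1),
$$\text{any $s$ distinct elements have at most $2r$ common neighbours in colour }k\in\mathcal K.\tag{5.6}$$
Since $\delta m\ge s$, some element has $s$ neighbours in such a colour. So $r\ge1$.

### Step 5. Choosing a colour and a prime

Fix the blocks in (B2), and fix defining data $(k';a_1,\dots,a_{s'})$ for each. For $b\in A$, let $k'(b)$ be the exponent of its block, and write $a_ib+n=x_i(b)^{k'(b)}$.

Call $b$ *exceptional* for a prime $q$ if $q$ is not $k'(b)$-regular, or if $q$ divides the nonzero integer
$$(x_1(b)-x_2(b))\prod_ix_i(b).\tag{5.7}$$
If $b$ is not exceptional for $q$, then $q\nmid b$. Indeed, $q\mid b$ would give $x_1(b)^{k'}\equiv x_2(b)^{k'}$, and hence $x_1(b)\equiv x_2(b)\pmod q$.

Let $Z_q$ count the pairs of distinct non-exceptional elements of $A$ that lie in the same block and are congruent modulo $q$. Applying Lemma 3.1(a) to the intersection of each block with $A$ gives
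$$\sum_qZ_q\lesssim mL\,(1+rL^\varepsilon/K^s).\tag{5.8}$$

Choose $(k,q)$ uniformly among the pairs with $k\in\mathcal K$, $q\in[Q,2Q]$ prime, and $q\equiv1\pmod k$. By Lemma 2.3 with $\eta=\varepsilon/2$, there are $\gg JQ/(K\log Q)=P/\log Q$ such pairs. By Brun–Titchmarsh, each $k$ has probability $O(1/J)$. Each $q$ occurs in at most $\log2Q$ pairs, so it has probability $\lesssim1/P$. In particular, $q\mid n$ has probability $\lesssim L/P$, and so probability $o(1)$.

We now bound the expected number of pairs in $E_k$ with an exceptional endpoint $b$.

*Endpoints with $k'(b)\ne k$.* The integer (5.7) has $\lesssim L/k'(b)\le L^{1+\varepsilon}/K$ prime factors. For the primes that are not $k'(b)$-regular, use Brun–Titchmarsh modulo $kk'(b)$ if $k'(b)\le Q^{1/4}$, and the trivial bound otherwise. Since $Q\ge L^{1+10\varepsilon}$, it follows that, for given $k$, the element $b$ is exceptional for $\ll Q/(k_0K\log Q)$ of the available primes $q$. These endpoints contribute $O(\delta m^2/k_0)$ to the expectation.

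*Endpoints with $k'(b)=k$.* By (5.4) and (5.2), these contribute
$$\ll\frac1J\sum_{b:\,k'(b)\in\mathcal K}\deg_{k'(b)}(b)\le\frac{K^{-\varepsilon}m^2}{J}+2SK^\varepsilon m\le\big(K^{-\varepsilon}\log^5K+o(1)\big)\delta m^2.$$

As $k_0$ is large, the total expectation is at most $\delta m^2/10$. By Markov's inequality and (5.8), we can fix $(k,q)$ such that $q\nmid n$, at least $\delta m^2/2$ pairs of $E_k$ have no exceptional endpoint, and
$$Z_q\lesssim\frac{mL}{P}\Big(1+\frac{rL^\varepsilon}{K^s}\Big).\tag{5.9}$$

### Step 6. Counting edges modulo $q$

Let $A'$ be the set of non-exceptional elements. For $\alpha\in\mathbb F_q^*$, let $F(\alpha)$ and $G(\alpha)$ count the elements of $U_k\cap A'$ and of $A'$, respectively, in the class $\alpha$. Cauchy–Schwarz over the blocks in (B2) gives
$$\|F\|_2^2\lesssim\frac mr(|U_k|+Z_q),\qquad\|G\|_2^2\lesssim\frac mr(m+Z_q).\tag{5.10}$$
Let $V_\alpha$ be the set of $b\in A'$ with $\alpha b+n\in\{x^k:x\in\mathbb F_q\}$, and put $W=\sum_\alpha F(\alpha)|V_\alpha|$. By (2.2),
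$$W\le\frac{|U_k|m}{K}+3\sqrt Q\,\|F\|_2\|G\|_2.\tag{5.11}$$

Let $(j,\tau)$ be either $(s,2r)$ or $(S,t)$. For each $\alpha$, apply Lemma 2.1 to the edges of colour $k$ between the class $\alpha$ of $U_k\cap A'$ and $V_\alpha$, using (5.6) or (5.3). Summing over $\alpha$ and applying Hölder's inequality gives
$$\frac{\delta m^2}{2}\le j\sum_\alpha|V_\alpha|+(\tau|U_k|)^{1/j}W^{1-1/j}.$$
No element of $A'$ is divisible by $q$, so each lies in at most $1+(q-1)/k\ll P/J$ of the sets $V_\alpha$. The first term on the right is therefore $\lesssim\delta mP$. It is $o(\delta m^2)$, because $P\le ML^{10\varepsilon}$. Hence
$$(\delta m^2/4)^j\le\tau|U_k|W^{j-1}\qquad\text{for }(j,\tau)\in\{(s,2r),(S,t)\}.\tag{5.12}$$

### Step 7. Case I

Write $W=\rho m^2$, so that $0<\rho\le1$. Then (5.12) becomes
$$m\le\tau(4/\delta)^j\rho^{j-1}.\tag{5.13}$$
Since $k_0$ is large, $12\log^5K\le K^{\varepsilon/3}$. So (5.2) gives
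$$(12/\delta)^j\le L^\varepsilon J^j\qquad(j\in\{s,S\}).\tag{5.14}$$
By (5.9)–(5.11),
$$\rho\le\frac1K+(\log L)^{O_\varepsilon(1)}\Big(\frac{\sqrt Q}{r}+\frac{L^{1+\varepsilon}\sqrt Q}{K^sP}\Big).\tag{5.15}$$

Note that $\sqrt Q\le K\sqrt P/J$. Since $\sqrt P\ge L^{1+5\varepsilon}K^{1-s}$, the second term in the bracket is at most $L^{-4\varepsilon}/J$. For the first term, use (5.13) with $j=s$ and $\rho^{s-1}\le\rho$. Together with (5.14), (5.5) and (5.1), this gives
$$\frac{\sqrt Q}{r}\le\frac{2\rho L^\varepsilon J^s\sqrt Q}{m}\le\frac{2\rho L^\varepsilon K^s\sqrt P}{m}\le\rho L^{-90\varepsilon}.$$
Thus (5.15) implies $\rho\le3/J$. Finally, (5.13) and (5.14) with $j=S$ give
$$m\le tL^\varepsilon J\lesssim L^{1+\varepsilon}K\ll ML^\varepsilon,$$
contrary to (5.1).

### Step 8. Case II

Here $s=S=2$, so (5.12) holds with $j=2$ and $\tau=\min(2r,t)\lesssim L$. Put
$$u=\min\Big(1,\frac{L}{KJ}\Big)\ge\frac L{K^2}.$$
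Since $|U_k|\le\min(m,|E_k|/D)$, we have $|U_k|\lesssim um$. By (5.9), $Z_q\lesssim um(1+r/L)$. As $1/r+1/L\lesssim1/\tau$, (5.10) gives
$$\|F\|_2^2\lesssim um^2/\tau,\qquad\|G\|_2^2\lesssim m^2/\tau.$$
Substituting in (5.11) and (5.12), we get
$$\frac{m^4}{J^2}\lesssim\tau umW\lesssim\frac{Lu^2m^3}{K}+u^{3/2}Q^{1/2}m^3.$$
Since $Ju\le L/K$ and $JQ=K^3L^{10\varepsilon}$,
$$m\lesssim\frac{L(Ju)^2}{K}+(Ju)^{3/2}(JQ)^{1/2}\le\frac{L^3}{K^3}+L^{3/2+5\varepsilon}\ll ML^{5\varepsilon}.$$
This contradicts (5.1) and proves Theorem 2. ∎

## 6. Proof of Theorem 3

We use two published results.

**Dujella's theorem** [D1]. *If $B\subseteq[|n|^3,\infty)$ is a set of integers and $ab+n$ is a square for all distinct $a,b\in B$, then $|B|\le21$.*

**Loxton's theorem** [Lo, Theorem 4, rational case]. *Let $x_1,\dots,x_\nu$, with $\nu\ge2$, be multiplicatively independent positive integers, and let $A_j\ge\max(x_j,4)$. Let $(\beta_{ij})$ be a $t\times\nu$ integer matrix of rank $t$, and let $B\ge\max(4,|\beta_{ij}|)$ for all $i,j$. Put $\Omega=\prod_j\log A_j$. Then*
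$$\max_i\Big|\sum_j\beta_{ij}\log x_j\Big|>\exp\big(-(16\nu)^{200\nu}(\Omega\log\Omega)^{1/t}\log(B\Omega)\big).$$

Apart from $O(1)$ integers, $(|n|^3,N]$ is covered by $O(\log\log N)$ intervals $(Y,Y^{1.1}]$, where $|n|^3\le Y\le N$ and $Y$ exceeds a large absolute constant. In this section put $L=\log Y$ and
$$\Theta=(\log L)^{2/3}(\log\log L)^{1/3},\qquad s=\Big\lceil\Big(\frac{\log L}{\log\log L}\Big)^{1/3}\Big\rceil,\qquad K=e^{C_2\Theta},$$
where $C_2$ is a large absolute constant. We may assume that $s\ge5$ and $K\le L$.

It suffices to show that a set $A\subseteq(Y,Y^{1.1}]$ with property $D_{\le\infty}(n)$ has $m=|A|\le e^{O(\Theta)}$. Since $s^2\log s\ll\Theta$, we may suppose for a contradiction that
$$m>\max\big(10^4K^2,\ 4(1550s^2)^{2s^2}\big).\tag{6.1}$$

### Step 1. Rectangles

For $a,b\in A$ put $z(a,b)=ab+n\in[Y^2/2,Y^3]$. For $a\ne a'$ and $b\ne b'$,
$$0<|z(a,b)z(a',b')-z(a,b')z(a',b)|=|n(a-a')(b-b')|\le Y^{2.54}.\tag{6.2}$$
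Hence the ratio
$$\theta=\frac{z(a,b)z(a',b')}{z(a,b')z(a',b)}$$
satisfies
$$0<|\theta-1|\le1/Y,\qquad|\log\theta|\le1/Y.\tag{6.3}$$

Colour the pairs as in Section 5. For $k\ge3$, two distinct $k$-th powers of size at least $Y^4/4$ differ by at least $(Y^4/4)^{2/3}>Y^{2.54}$. By (6.2), the pairs of colour $k$ contain no rectangle, so there are at most $2m^{3/2}$ of them. By Dujella's theorem and Turán's theorem, at most $20m^2/21$ ordered pairs have colour $2$. So the number of ordered pairs of colour greater than $K$ is at least
$$m^2/21-m-2Km^{3/2}\ge m^2/50.$$

Choose $a_1,\dots,a_s,b_1,\dots,b_s\in A$ independently and uniformly. By two applications of Hölder's inequality,
$$\mathbb P\big(\text{all pairs }(a_i,b_j)\text{ have colour greater than }K\big)\ge50^{-s^2}.\tag{6.4}$$

### Step 2. Multiplicative independence

Let $\xi(a,b)=(\operatorname{ord}_p(z(a,b))\log p)_p$, a vector indexed by the primes, and use the $\ell^1$ norm. Then $\|\xi(a,b)\|=\log z(a,b)\le3L$. By (6.3), the denominator of $\theta$ is at least $Y$. So for every rectangle,
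$$\|\xi(a,b)+\xi(a',b')-\xi(a,b')-\xi(a',b)\|\ge L.\tag{6.5}$$

Suppose that the $s^2$ numbers $z(a_i,b_j)$ are multiplicatively dependent. Divide the resulting linear relation by a coefficient of largest absolute value. This expresses one vector $\xi(a_i,b_j)$ as a combination of the others, with coefficients in $[-1,1]$. Round these coefficients to multiples $c_{uv}\in[-1,1]$ of $1/(15s^2)$. Then
$$\Big\|\xi(a_i,b_j)-\sum_{(u,v)\ne(i,j)}c_{uv}\xi(a_u,b_v)\Big\|\le L/5.\tag{6.6}$$
There are at most $(31s^2)^{s^2}$ choices for $(i,j)$ and $(c_{uv})$.

Fix one choice, and condition on all the random variables except $a_i$ and $b_j$. No term of the sum in (6.6) involves both of these variables. So (6.6) takes the form
$$\|\xi(a_i,b_j)-\Phi(a_i)-\Psi(b_j)\|\le L/5$$
for fixed functions $\Phi,\Psi$. The set of solutions $(a_i,b_j)$ contains no rectangle, since on such a rectangle the left side of (6.5) would be at most $4L/5$. Hence (6.6) has probability at most $2m^{-1/2}$.

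By (6.1), the probability of multiplicative dependence is thus at most
$$2(31s^2)^{s^2}m^{-1/2}<50^{-s^2}.$$
Comparing with (6.4), we find a grid on which
$$a_ib_j+n=x_{ij}^{k_{ij}},\qquad K<k_{ij}\le5L,\qquad\log x_{ij}\le3L/K,$$
and the $s^2$ integers $x_{ij}$ are multiplicatively independent.

### Step 3. Simultaneous linear forms

For $2\le i,j\le s$ put
$$\Lambda_{ij}=k_{ij}\log x_{ij}+k_{11}\log x_{11}-k_{i1}\log x_{i1}-k_{1j}\log x_{1j}.$$
For these $i,j$, the number $x_{ij}$ occurs only in $\Lambda_{ij}$. So the coefficient matrix has rank $t=(s-1)^2$. By (6.3), $|\Lambda_{ij}|\le e^{-L}$.

Apply Loxton's theorem with $\nu=s^2$, $B=5L$ and $\Omega=(3L/K)^{s^2}$. It gives
$$L\le(16s^2)^{200s^2}(\Omega\log\Omega)^{1/t}\log(5L\Omega).$$
Since $s^2/t\le1+3/s$, taking logarithms yields
$$\log L\le(1+3/s)\log(3L/K)+O(s^2\log s+\log\log L).$$
Therefore
$$\log K\ll\frac{\log L}{s}+s^2\log s+\log\log L\ll\Theta,$$
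with an implied constant independent of $C_2$. This is a contradiction when $C_2$ is large enough. Theorem 3 follows, and with it Theorem 1. ∎
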